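\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times, a4wide, hyperref}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \eps {\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sandwiching Polynomials for Log-Concave Measures via Complex Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study one-sided polynomial approximation under an arbitrary log-concave probability density $\mu$ on $\RR^d$. We show that any Boolean function $f$ of $k$ half-spaces admits polynomials $P_-\leq f\leq P_+$ of degree $m$ with
$$ \int_{\RR^d} (P_+-P_-)\, d\mu \ \leq \ C\,\frac{k}{\log m}, $$
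where $C$ is a universal constant. This is tight, so the degree needed for error $\eps$ is $\exp(\Theta(k/\eps))$ in the worst case. The bound of Kane, Klivans and Meka was doubly exponential in $k$. For an intersection of $k$ half-spaces and a fixed $\eps$, we show that degree $\exp(k^{o(1)})$ is enough. The proofs expand the exponential function in the conformal variable of a strip, following Bizeul and Klartag, and then locate a point by adaptively chosen noisy measurements.
\end{abstract}

\section*{Introduction}

The idea of squeezing a step function between two polynomials goes back to Chebyshev, Markov and Stieltjes, who used it to measure how much the first moments of a distribution say about that distribution. For a probability $\mu$ on $\RR^d$ and a bounded function $f$, set
$$ S_m(f,\mu) = \inf\left\{ \int (P_+-P_-)\,d\mu \ : \ \deg P_\pm\leq m, \quad P_-\leq f\leq P_+ \text{ on } \RR^d \right\}. $$
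The least $m$ with $S_m(f,\mu)\leq\eps$ is called the sandwiching degree of $f$. It plays a central role in pseudorandomness \cite{Ba}, and it governs the running time of algorithms for testable learning and for learning under distribution shift or contamination, see \cite{GKK,KSV}. A basic class in these applications consists of the \emph{functions of $k$ half-spaces},
$$ f = F(\one_{H_1},\ldots,\one_{H_k}), \qquad F:\{0,1\}^k\to\{0,1\}, $$
where the half-spaces $H_j$ may be open or closed.

Exponential tails are critical for this problem. On the line they lead to the rate $1/\log m$ \cite{FGR}, and under heavier tails the sign function may not be approximable at all \cite{BS}. Log-concave measures include this critical case. In 2013, Kane, Klivans and Meka \cite{KKM,KM} proved that the sandwiching degree of a function of $k$ half-spaces under a log-concave measure is bounded in terms of $k$ and $\eps$ alone. Their bound is doubly exponential in $k$. For tails of order $e^{-|x|^{1+\gamma}}$ with $\gamma>0$, a singly exponential bound was obtained in \cite{GKK}, and recently Klivans, Stavropoulos and Vasilyan \cite{KSV} obtained a polynomial one. Neither result covers all log-concave measures, for which the construction of \cite{KKM} is still the one in use \cite{DKM}. To our knowledge the true order of the degree in this case has remained open. Our main theorem determines it.

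Throughout, $c,C,c_0,C_1$ denote positive universal constants, and $a\lesssim b$ means $a\leq Cb$. All log-concave measures are assumed to have a density.

\begin{theorem}\label{thm:main}
Let $\mu$ be a log-concave probability on $\RR^d$ and let $f$ be a function of $k$ half-spaces. For any $m\geq2$,
\begin{equation}\label{eq:main}
S_m(f,\mu)\ \lesssim\ \frac{k}{\log m}.
\end{equation}
This cannot be improved, even on the line. Let $\mu_0$ be the log-concave probability with density $\frac{1}{2\cosh(\pi x/2)}$. For all $k,m\geq2$ there is a function $f$ of $k$ half-lines with
\begin{equation}\label{eq:tight}
S_m(f,\mu_0)\ \gtrsim\ \min\left(1,\frac{k}{\log m}\right).
\end{equation}
\end{theorem}

The example in \eqref{eq:tight} oscillates. For polytopes, log-concavity yields a much better dependence on $k$.

\begin{theorem}\label{thm:poly}
Let $\mu$ be a log-concave probability on $\RR^d$ and let $L$ be an intersection of $k\geq2$ half-spaces. Let $0<\eps\leq1/2$ and $a=\log(ek)/\eps$. Then $S_m(\one_L,\mu)\leq\eps$ as soon as
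$$ \log m\ \geq\ a^C\exp\left(C\sqrt{\log k\,\log a}\right). $$
In particular, for fixed $\eps$ the sandwiching degree of $\one_L$ is at most $\exp(k^{o(1)})$.
\end{theorem}

It is the number of facets that matters here, and not only convexity and the dimension. This is shown by the first part of the next proposition.

\begin{proposition}\label{prop:lower}
\begin{enumerate}
\item[(i)] If $2\leq m\leq\exp(ck^{1/4})$, there is a convex set $Q\subset\RR^k$ with $S_m(\one_Q,\mu_0^{\otimes k})\geq1/2$.
\item[(ii)] Let $\mu$ be the product of $k$ one-sided exponential laws and $L=[1/m,\infty)^k$. Then $S_m(\one_L,\mu)\geq1-e^{-k/m}$.
\end{enumerate}
\end{proposition}

Thus the polynomial bounds of \cite{KSV} do not extend to log-concave measures, either for functions of $k$ half-spaces or for convex sets in dimension $k$. For intersections we do not determine the order of the degree: a gap remains between Theorem \ref{thm:poly} and part (ii). We expect that degree $k^Ce^{C/\eps}$ is enough, but we have not proved it.

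\medskip
Our starting point is the method of Bizeul and Klartag \cite{BK}. They use the generating function $e^{x\arctan s}/\sqrt{1+s^2}$ to transfer polynomial approximation from the disc to a strip. As a result, polynomials of degree $m$ behave like functions with frequencies up to $\log m$. Koehler and Wu \cite{KW} obtained a related estimate for all sub-exponential measures. An estimate of this type, followed by one smoothing step in the manner of Esseen (see also \cite{DKN}), gives \eqref{eq:main} with $k^{3/2}$ in place of $k$.

To go further we spend the available frequencies adaptively. We show that two measures with the same $m$ moments cannot be told apart by any sequence of noisy linear measurements whose total bandwidth is about $\log m$. It then suffices to compute $f(x)$ by such measurements. For Theorem \ref{thm:main} this is done by successive elimination, as in bandit problems \cite{EMM}. For Theorem \ref{thm:poly} we use a discrete form of Eldan's stochastic localization \cite{El}, which measures only the directions where the conditional law is not yet Gaussian. We also need strips that are far from symmetric about the origin.

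\begin{remark}
The proof of \eqref{eq:main} uses only two properties of $\mu$: normalized linear functionals have exponential moments, and they have bounded densities. Theorem \ref{thm:poly} uses log-concavity in full.
\end{remark}

\section{Preliminaries}

Write $\nu\sim_m\mu$ if $\nu$ is a probability that gives the same integral as $\mu$ to every polynomial of degree at most $m$. We use the following standard duality \cite{Is,Ba}, whose proof is recalled in Appendix \ref{app:duality}.

\begin{lemma}\label{lem:duality}
Let $\mu$ have a density and finite moments, and let $f$ be bounded and Borel. Set $\delta_m=\sup_{\nu\sim_m\mu}|\int f\,d\nu-\int f\,d\mu|$. Then $\delta_m\leq S_m(f,\mu)\leq2\delta_m$.
\end{lemma}

A function of $k$ half-spaces depends only on a linear image of $x$ of dimension $n\leq k$, and linear images of log-concave measures are log-concave. In proving the upper bounds we may therefore assume that $\mu$ is isotropic on $\RR^n$, with $n\leq k$. The half-spaces are then determined by the signs of
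$$ Y_j(x)=\langle\theta_j,x\rangle-t_j, \qquad |\theta_j|=1, \quad j=1,\ldots,k. $$
Let $X$ have law $\mu$. It is classical (see \cite{LV}) that for each unit vector $\theta$, the density of $\langle\theta,X\rangle$ is at most $1$, and
\begin{equation}\label{eq:psi1}
\EE e^{c_0|\langle\theta,X\rangle|}\leq2
\end{equation}
for some $0<c_0\leq1$. For a large parameter $p$, consider the convex body
$$ \Omega=\left\{\theta\in\RR^n \ : \ |\theta|\leq p, \quad \EE e^{\langle\theta,X\rangle}\leq e^p\right\}, $$
and let $\|\cdot\|$ be the norm whose unit ball is $\Omega-\Omega$. By \eqref{eq:psi1},
\begin{equation}\label{eq:norms}
\frac{|\xi|}{2p}\ \leq\ \|\xi\|\ \leq\ \frac{|\xi|}{c_0}.
\end{equation}

\subsection{The generating function of a strip.}

For $0<\tau\leq1/2$, the function
$$ s(z)=\frac{\sin(\pi z/2)}{\sin(\pi z/2+\pi\tau)} $$
is a M\"obius transform of $e^{i\pi z}$. It maps the strip $\{-\tau<\mathrm{Re}\,z<1-\tau\}$ conformally onto the unit disc, with $s(0)=0$. Let $z(s)$ be its inverse. When $\tau=1/2$ we have $z(s)=\frac2\pi\arctan s$, the change of variable of \cite{BK}.

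\begin{lemma}\label{lem:strip}
Let $y\in\RR$ and $\eta=2\tau^2e^{-\pi|y|}$. For any $r\geq0$ there is a complex polynomial $Q$ of degree at most $r$ such that for all $u\in\RR$,
$$ |e^{iyu}-Q(u)|\ \leq\ \eta^{-1}e^{-\eta r}\,w(u), \qquad\text{where } w(u)=\max(e^u,e^{-\tau u}). $$
\end{lemma}

\begin{proof}
Expand
$$ e^{uz(s)}=\sum_{j=0}^\infty q_j(u)s^j, \qquad |s|<1. $$
Since $z(0)=0$, each $q_j$ is a polynomial of degree at most $j$. The left-hand side is bounded by $w(u)$ on the disc, so $|q_j(u)|\leq w(u)$ by Cauchy's estimate. At the point $s=s(iy)$,
$$ 1-|s|^2=\frac{\sin^2(\pi\tau)}{\sin^2(\pi\tau)+\sinh^2(\pi y/2)}\geq4\tau^2e^{-\pi|y|}, $$
so that $|s|\leq1-\eta$. Take $Q=\sum_{j\leq r}q_js^j$ and sum the geometric series.
\end{proof}

We write $\hat\nu(\xi)=\int e^{i\langle\xi,x\rangle}d\nu(x)$.

\begin{lemma}\label{lem:fourier}
Let $p\geq C$, $\lambda>0$ and $m\geq p^Ce^{C\lambda}$. If $\nu\sim_m\mu$, then
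$$ |\hat\nu(\xi)-\hat\mu(\xi)|\leq e^{-p} \qquad\text{whenever } \|\xi\|\leq\lambda. $$
\end{lemma}

\begin{proof}
Let $X'$ have law $\nu$. Fix $\theta\in\Omega$ and $y=\pm4\lambda$, and set $U=\langle\theta,X\rangle/4$ and $U'=\langle\theta,X'\rangle/4$. Take $\tau=c_0/(2p)$. By the definition of $\Omega$ and \eqref{eq:psi1}, we have $\EE w(U)^4\leq e^p+2$.

Let $q=\lceil5p\rceil$ and $M=2eqp/c_0$. Since $\EE U'^{2q}=\EE U^{2q}\leq2(2qp/c_0)^{2q}$, Markov's inequality gives
$$ \PP(|U'|>M)\leq2e^{-10p}. $$
Apply Lemma \ref{lem:strip} with the least $r$ such that $\eta^{-1}e^{-\eta r}\leq e^{-M-3p}$. Our assumption on $m$ ensures that $4r\leq m$. We obtain $|e^{iyu}-Q(u)|\leq e^{-3p}$ on $[-M,M]$, and $|Q|\leq2w$ everywhere. As $|Q|^4$ is a polynomial of degree at most $m$,
$$ \EE|Q(U')|^4=\EE|Q(U)|^4\lesssim e^p. $$
Using Cauchy--Schwarz on the event $|U'|>M$, we find
\begin{equation}\label{eq:L2}
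\EE|e^{iyU'}-Q(U')|^2\ \lesssim\ e^{-6p}+e^{p/2}e^{-5p}\ \lesssim\ e^{-4p}.
\end{equation}
Now write $\xi=\lambda(\theta-\theta')$ with $\theta,\theta'\in\Omega$. Then $e^{i\langle\xi,x\rangle}$ is a product of two exponentials of the above type. By \eqref{eq:L2}, it is within $Ce^{-2p}$ in $L^1(\nu)$ of a polynomial of degree at most $2r$. This polynomial does not depend on $\nu$, so the same holds in $L^1(\mu)$. Its integrals against $\mu$ and $\nu$ are equal.
\end{proof}

\section{A general principle}

An \emph{experiment} with $N$ rounds acts on an input $x\in\RR^n$ as follows. In round $r$ it chooses an $n\times n$ matrix $T_r$ and a probability density $\rho_r$ on $\RR^n$, as measurable functions of $y_1,\ldots,y_{r-1}$. It then observes
$$ y_r=T_rx+Z_r, $$
where $Z_r$ is a fresh random vector with density $\rho_r$. The outcome is $(y_1,\ldots,y_N)$. An experiment may stop early, by taking $T_r=0$ in the remaining rounds. We say that its \emph{bandwidth} is at most $\lambda$ if, for every outcome,
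$$ \sum_{r=1}^N\ \sup\left\{\|T_r^*\eta\| \ : \ \eta\in\mathrm{supp}\,\hat\rho_r\right\}\ \leq\ \lambda. $$

\begin{proposition}\label{prop:general}
Let $0<\eps\leq1$ and $p\geq C(nN/\eps)^2$. Consider an experiment with $N$ rounds and bandwidth at most $\lambda$, in which we always have
\begin{equation}\label{eq:tame}
\|T_r\|_{op}\leq p^2, \qquad \int|\hat\rho_r|\leq p^n, \qquad \int_{|y|>p}\rho_r\leq\frac{2\eps}{N}.
\end{equation}
Let $\nu\sim_m\mu$ with $m\geq p^Ce^{C\lambda}$. Then the laws of the outcome, for inputs drawn from $\mu$ and from $\nu$, are at total variation distance at most $C\eps$.
\end{proposition}

\begin{proof}
Fix an outcome $y$. This fixes all the $T_r$ and $\rho_r$. Given the input $x$, the density of the outcome at $y$ is
$$ \prod_{r=1}^N\rho_r(y_r-T_rx). $$
By Fourier inversion, this function of $x$ is a superposition of exponentials $e^{i\langle\xi,x\rangle}$ with $\|\xi\|\leq\lambda$, with total mass at most $p^{nN}$. By Lemma \ref{lem:fourier}, the two densities of the outcome differ by at most $p^{nN}e^{-p}$ at every point.

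Both input laws have second moment $n$. Hence, outside an event of probability $2\eps+n/p^2$, all the $y_r$ satisfy $|y_r|\leq2p^3$. This region has volume at most $(4p^3)^{nN}$, and $(4p^4)^{nN}e^{-p}\leq\eps$ by our choice of $p$.
\end{proof}

Let $G$ be a standard Gaussian vector in $\RR^n$. For a positive semi-definite matrix $A$ define the \emph{cost}
$$ \ell(A)=\EE\|A^{1/2}G\|. $$
Adding independent Gaussian vectors shows that $\ell(A+B)\leq\ell(A)+\ell(B)$. An experiment is \emph{Gaussian} if its observations are $y_r=A_r^{1/2}x+G_r$, where the $G_r$ are independent copies of $G$.

\begin{corollary}\label{cor:gauss}
Consider a Gaussian experiment with $N$ rounds in which $\ell(A_r)\leq\lambda$ always holds. Let $0<\eps\leq1$ and $p\geq C(nN/\eps)^2+C\lambda$. The conclusion of Proposition \ref{prop:general} holds for $m\geq p^C\exp(CN^3\lambda/\eps^2)$.
\end{corollary}

\begin{proof}
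Let $\psi$ be the square root of the Gaussian density. Then $(2\pi)^{-n}|\hat\psi|^2$ is the density of $G/2$. Let $\psi_r$ be obtained from $\psi$ by restricting its Fourier transform to the symmetric set
$$ \{\eta \ : \ \|A_r^{1/2}\eta\|\leq t\}, \qquad t=\lambda N^2/\eps^2. $$
By Plancherel and Markov's inequality, $\|\psi-\psi_r\|_2^2\leq\eps^2/(2N^2)$. By Cauchy--Schwarz, the density $\rho_r=\psi_r^2/\|\psi_r\|_2^2$ is within $\|\psi-\psi_r\|_2\leq\eps/N$ of the Gaussian in total variation.

Replacing the Gaussian noises by the $\rho_r$ thus changes the law of the outcome by at most $\eps$, whatever the input. The new experiment has bandwidth at most $2Nt$. It satisfies \eqref{eq:tame}, because $\int|\hat\rho_r|\leq C^n$, and because $\|A_r^{1/2}\|_{op}\lesssim\EE|A_r^{1/2}G|\leq2p\lambda$ by \eqref{eq:norms}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Upper-bound}

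Set $\eps=C_1k/\log m$, with $C_1$ large. Since $S_m(f,\mu)\leq1$, we may assume that $\eps\leq1$. Take $p=C(k/\eps)^4$. If $C_1$ is large enough, Lemma \ref{lem:fourier} and Proposition \ref{prop:general} apply with any $\lambda\lesssim k/\eps$ that occurs below. Fix $\nu\sim_m\mu$. All the estimates that follow are for an input of law $\nu$, and they hold in particular for $\nu=\mu$.

Let $\varphi$ be the probability density on $\RR$ proportional to $(\sin(t/8)/t)^8$. It is even, it is positive on $[-1,1]$, it has a finite sixth moment, and $\hat\varphi$ is supported in $[-1,1]$. For $h\geq\eps/k$, Lemma \ref{lem:fourier} and \eqref{eq:norms} give
$$ \nu(|Y_j|\leq h)\ \lesssim\ \int\varphi(Y_j/h)\,d\nu\ \leq\ \int\varphi(Y_j/h)\,d\mu+Ce^{-p}\ \lesssim\ h. $$
Summing over the dyadic multiples of $h$, we get
\begin{equation}\label{eq:anti}
\int\left(1+\frac{|Y_j|}{h}\right)^{-6}d\nu\ \lesssim\ h \qquad\text{for } h\geq\eps/k.
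\end{equation}

We now describe an experiment that finds the signs of $Y_1,\ldots,Y_k$. The noise $Z$ has independent coordinates with density $\varphi$. By Khintchine's inequality, $\EE\langle v,Z\rangle^6\lesssim1$ for every unit vector $v$. It is convenient to number the rounds backwards, $r=R,R-1,\ldots,0$, with $R=\lceil\log_2k\rceil$. Set
$$ \sigma_r=2^r\,\frac{\eps}{k}, \qquad h_r=2^{r/4}\sigma_r. $$
Let $J_r$ be the set of indices whose sign is still undecided before round $r$, so that $J_R=\{1,\ldots,k\}$. The indices left after the last round form $J_{-1}$. The experiment gives up as soon as
\begin{equation}\label{eq:giveup}
|J_r|>2^{3r/2}.
\end{equation}
This does not happen for $r=R$, and for $r=-1$ it means that some sign is undecided.

In round $r$, let $O_r$ be a matrix whose nonzero rows form an orthonormal basis of the span of $\{\theta_j:j\in J_r\}$. We observe $y=O_rx/\sigma_r+Z$ and compute, for $j\in J_r$,
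$$ \tilde Y_j=\sigma_r\langle O_r\theta_j,y\rangle-t_j=Y_j(x)+\sigma_r\langle O_r\theta_j,Z\rangle. $$
If $|\tilde Y_j|>h_r$, we declare that $Y_j(x)$ is nonzero and has the sign of $\tilde Y_j$. Otherwise $j$ is kept in $J_{r-1}$.

By \eqref{eq:norms} and \eqref{eq:giveup}, the bandwidth is at most
$$ \sum_{r=0}^R\frac{2^{3r/4}}{c_0\,\sigma_r}\ \lesssim\ \frac k\eps, $$
and the conditions \eqref{eq:tame} clearly hold.

Condition on the input and on the previous rounds. The vector $O_r\theta_j$ has unit length, so the sixth moment bound shows that $j$ stays undecided with probability at most $C(1+|Y_j|/h_r)^{-6}$. By \eqref{eq:anti},
$$ \EE|J_{r-1}|\ \lesssim\ kh_r=2^{5r/4}\eps. $$
Hence we give up after round $r$ with probability at most $C2^{-r/4}\eps$. A wrong declaration requires $\sigma_r|\langle O_r\theta_j,Z\rangle|>h_r+|Y_j|$. Its conditional probability is at most $C2^{-3r/2}(1+|Y_j|/h_r)^{-6}$. By \eqref{eq:anti} again, round $r$ contains a wrong declaration with probability at most
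$$ C\,2^{-3r/2}kh_r=C\,2^{-r/4}\eps. $$

Summing over $r$, we see that the experiment finds all the signs, and therefore $f(x)$, with probability at least $1-C\eps$. This holds under both $\mu$ and $\nu$. Proposition \ref{prop:general} now gives $|\int f\,d\nu-\int f\,d\mu|\lesssim\eps$, and \eqref{eq:main} follows from Lemma \ref{lem:duality}.

\subsection{Tightness of the bound.}

The measure $\mu_0$ is centered and has variance $1$. Its orthonormal polynomials are given by
$$ \sum_{j=0}^\infty P_j(x)s^j=\frac{e^{x\arctan s}}{\sqrt{1+s^2}}, $$
see \cite[Section 1.1]{BK}. On the disc, $|\mathrm{Re}\arctan s|<\pi/4$. Parseval's identity on the circle of radius $r=1-1/m$ thus gives, for $|x|\leq2$ and $m\geq2$,
$$ \sum_{j=0}^mP_j(x)^2\ \lesssim\ \int_0^{2\pi}\frac{dt}{|1+r^2e^{2it}|}\ \lesssim\ \log m. $$
Let $\nu_m$ be the Gauss quadrature of $\mu_0$ with $m+1$ nodes. Then $\nu_m\sim_{2m+1}\mu_0$, and the mass of a node $x$ is $1/\sum_{j\leq m}P_j(x)^2$, see \cite[Section 3.4]{Sz}. Therefore
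\begin{equation}\label{eq:atoms}
\nu_m(\{x\})\ \gtrsim\ \frac1{\log m} \qquad\text{for every node } x\in[-2,2].
\end{equation}
Moreover $\nu_m([-2,2])\geq3/4$ by Chebyshev's inequality. Let $E$ consist of $\lfloor k/2\rfloor$ nodes in $[-2,2]$, or of all such nodes if there are fewer. Then $\one_E$ is a function of $k$ half-lines, $\mu_0(E)=0$, and $\nu_m(E)\gtrsim\min(1,k/\log m)$. By Lemma \ref{lem:duality}, this proves \eqref{eq:tight}. Short intervals around the nodes would do equally well.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
(i) By \eqref{eq:atoms}, the nodes cut $[-1,1]$ into at most $C\log m$ intervals. On each such interval $[u,v]$ put $\psi(x)=(x-u)(v-x)$, and put $\psi=0$ outside $[-1,1]$. Then $x^2+\psi(x)$ is convex, $0\leq\psi\leq1$, and $\psi$ vanishes at every node. Also
$$ \delta:=\int\psi\,d\mu_0\ \gtrsim\ \sum(v-u)^3\ \gtrsim\ \frac1{\log^2m}. $$
The convex function $\Phi(x)=\sum_{i\leq k}(x_i^2+\psi(x_i))$ has mean $k$ under $\nu_m^{\otimes k}$ and mean $k+k\delta$ under $\mu_0^{\otimes k}$. In both cases its variance is at most $Ck$. If $m\leq\exp(ck^{1/4})$ then $k\delta^2$ is large. The set $Q=\{\Phi\leq k+k\delta/2\}$ then has measure at least $3/4$ under the first law and at most $1/4$ under the second. Apply Lemma \ref{lem:duality}.

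(ii) The Laguerre polynomial of degree $m$ is $1-mx+\cdots$, so the reciprocals of its zeros, which are positive, add up to $m$. All the zeros are thus at least $1/m$. The product of the corresponding Gauss quadratures gives mass $1$ to $L$, whereas $\mu(L)=e^{-k/m}$.
\end{proof}

\section{Proof of Theorem \ref{thm:poly}}

We orient the half-spaces so that $L$ is given by $Y_j\leq0$ or $Y_j<0$ for each $j$. The experiment will be designed for a smoothed version of $\mu$. The next lemma is proved in Appendix \ref{app:smooth}.

\begin{lemma}\label{lem:smooth}
Let $\tilde\mu$ be the law of $X+\eps n^{-3}G$, and write $e^{-V}$ for its density. Then $V$ is smooth and convex with a bounded Hessian, and $\tilde\mu$ is within $C\eps$ of $\mu$ in total variation. If $p\geq n^4/\eps$, then
$$ \int\|\nabla V\|^2\,d\tilde\mu\ \lesssim\ 1. $$
\end{lemma}

\subsection{The Gaussian part of a conditional law.}

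Run a Gaussian experiment on an input of law $\tilde\mu$. By Bayes' formula, the conditional law of the input after some rounds is
\begin{equation}\label{eq:post}
d\pi\ \propto\ \exp\left(-V(x)-\tfrac12\langle Bx,x\rangle+\langle b,x\rangle\right)dx, \qquad B=\sum_rA_r, \quad b=\sum_rA_r^{1/2}y_r.
\end{equation}
When $B$ is invertible we set $\sigma_j(B)=|B^{-1/2}\theta_j|$. This is the standard deviation that $Y_j$ would have under $\pi$ if $V$ were constant. We use three classical results.

\begin{itemize}
\item \emph{Caffarelli's theorem} \cite{Ca}. The Brenier map from $e^{-U_0}$ to $e^{-U_1}$ is $\sqrt{\Lambda_0/\Lambda_1}$-Lipschitz if $\nabla^2U_0\preceq\Lambda_0I$ and $\nabla^2U_1\succeq\Lambda_1I$.
\item \emph{Pisier's inequality} \cite[Theorem 2.5]{Pi}. For any norm on $\RR^n$ and any $h:\RR^n\to\RR^n$, the matrix $M=\EE[h(G)\otimes G]$ satisfies
$$ \EE\|MG\|\ \lesssim\ \log(en)\left(\EE\|h(G)\|^2\right)^{1/2}. $$
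\item \emph{Nazarov's inequality} \cite{Na,CCK}. For unit vectors $v_1,\ldots,v_q$, real numbers $w_1,\ldots,w_q$ and $\delta>0$,
$$ \PP\Big(\big|\max_{j\leq q}(w_j+\langle v_j,G\rangle)\big|\leq\delta\Big)\ \lesssim\ \delta\sqrt{\log(eq)}. $$
\end{itemize}

The following lemma provides a measurement whose cost does not grow with $B$, and which makes progress in every direction where $\pi$ is not almost Gaussian. The use of Caffarelli's theorem to split off a Gaussian factor is in the spirit of De Philippis and Figalli \cite{DF}.

\begin{lemma}\label{lem:design}
Let $\pi$ be as in \eqref{eq:post}, with $B$ invertible, and let $0<\alpha<1$. There is a positive semi-definite matrix $A=A(B,b)$ with
\begin{equation}\label{eq:cheap}
\ell(A)\ \lesssim\ \frac{\log(en)}{\alpha}\left(\int\|\nabla V\|^2d\pi\right)^{1/2}
\end{equation}
and the following property. Call $j$ \emph{flat} if $\sigma_j(B+A)^2\geq(1-\alpha)\sigma_j(B)^2$. There is a coupling of $X_\pi\sim\pi$ with $G$, and there are unit vectors $v_j$, such that for every flat $j$,
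\begin{equation}\label{eq:flat}
\Var\left(\frac{Y_j(X_\pi)}{\sigma_j(B)}-\langle v_j,G\rangle\right)\leq6\alpha.
\end{equation}
\end{lemma}

\begin{proof}
The vector $B^{1/2}X_\pi$ has a density $e^{-U}$, with
$$ \nabla U(x)=B^{-1/2}\nabla V(B^{-1/2}x)+x-B^{-1/2}b. $$
In particular $\nabla^2U$ is bounded and $\nabla^2U\succeq I$. Let $T$ be the Brenier map from the Gaussian law to $e^{-U}$, and couple $X_\pi=B^{-1/2}T(G)$. By Caffarelli's theorem, $T$ and $T^{-1}$ are Lipschitz, and the symmetric matrix $DT$ satisfies $0\prec DT\preceq I$ almost everywhere.

Integrate by parts against $e^{-U}$ with the test function $T^{-1}$, and against the Gaussian law with the test function $T$. This gives
$$ \EE[\nabla U(T(G))\otimes G]=\EE\,DT(G)^{-1}, \qquad \EE[T(G)\otimes G]=\EE\,DT(G). $$
Subtracting,
$$ H:=B^{-1/2}\,\EE[\nabla V(X_\pi)\otimes G]=\EE\left[DT(G)^{-1}-DT(G)\right]. $$
So $H$ is symmetric. With $H_0=I-\EE\,DT(G)$, we have $0\preceq H_0\preceq I$ and $H_0\preceq H$. We define
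$$ A=\alpha^{-2}B^{1/2}H^2B^{1/2}. $$
By the stability of Brenier maps, $A$ is a continuous function of $(B,b)$. The vector $A^{1/2}G$ has the same law as $\alpha^{-1}B^{1/2}HG$, so \eqref{eq:cheap} is Pisier's inequality for $h(G)=\nabla V(X_\pi)$.

Let $v=v_j=B^{-1/2}\theta_j/\sigma_j(B)$. The index $j$ is flat exactly when
$$ \langle v,(I+\alpha^{-2}H^2)^{-1}v\rangle\geq1-\alpha. $$
Write $v=v'+v''$, where $v'$ is the component of $v$ in the eigenspaces of $H$ with eigenvalues at least $\alpha$. For flat $j$ we get $|v'|^2\leq2\alpha$, and hence
$$ \langle v,H_0v\rangle\leq2|v'|^2+2\langle v'',Hv''\rangle\leq6\alpha. $$
The left-hand side of \eqref{eq:flat} is the variance of $\langle v,T(G)-G\rangle$. By the Gaussian Poincar\'e inequality it is at most $\EE|(I-DT(G))v|^2\leq\langle v,H_0v\rangle$.
\end{proof}

Next we show that it is unlikely for many flat constraints to be almost tight while none of them is clearly violated.

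\begin{lemma}\label{lem:few}
Let $0<\beta,\kappa<1$, and apply Lemma \ref{lem:design} with $\alpha=\beta\kappa^3$. Let $F$ be a nonempty set of flat indices and $W_j=Y_j(X_\pi)/\sigma_j(B)$. Then the event
\begin{equation}\label{eq:event}
\max_{j\in F}W_j\leq\kappa \qquad\text{and}\qquad \#\{j\in F: W_j\geq-\kappa\}\geq\frac\beta4|F|
\end{equation}
has probability at most $C\kappa\sqrt{\log(e/\beta)}$.
\end{lemma}

\begin{proof}
Draw $q=\lceil4/\beta\rceil$ indices uniformly from $F$, independently of each other and of $X_\pi$. Let $W^*$ be the maximum of the $W_j$ over this sample. On the event \eqref{eq:event}, we have $|W^*|\leq\kappa$ with conditional probability at least $1-1/e$.

On the other hand, fix the sample. By \eqref{eq:flat} and Chebyshev's inequality, all the sampled $W_j$ are within $\kappa$ of $\EE W_j+\langle v_j,G\rangle$, except with probability $6q\alpha/\kappa^2\leq30\kappa$. By Nazarov's inequality,
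$$ \PP(|W^*|\leq\kappa)\ \lesssim\ \kappa\sqrt{\log(eq)}. $$
Comparing the two bounds proves the lemma.
\end{proof}

\subsection{The experiment.}

Recall that $a=\log(ek)/\eps\geq3$. Set
$$ D=a\exp\left(\sqrt{\log k\,\log a}\right), \qquad K=\left\lceil\sqrt{\log k/\log a}\right\rceil, $$
so that $K\leq\log(ek)$, $k^{1/K}\leq D$ and $a^K\leq D$. We also set
$$ \beta=\tfrac12k^{-1/K}, \qquad \kappa=\frac{\eps}{\log^2(ek)}, \qquad \alpha=\beta\kappa^3, $$
$$ R=\left\lceil\frac2\alpha\log\frac{k^3}{\eps^2}\right\rceil, \qquad z=\sqrt{2\log\frac{2kK}{\eps}}. $$

The experiment is Gaussian. It begins with one round with matrix $I/n$, and continues with $K$ phases. At every stage, $B$ and $\pi$ are computed from the past observations by formula \eqref{eq:post}, whatever the actual law of the input. The experiment keeps a set $J$ of undecided indices, initially $\{1,\ldots,k\}$. It gives up as soon as $\int\|\nabla V\|^2d\pi>1/\eps$.

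A phase starts with $R$ \emph{ordinary rounds}, each of which uses the matrix $A(B,b)$ of Lemma \ref{lem:design}. It ends with one \emph{test round}, which uses $A=(2z/\kappa)^2B$. Write $\sigma_j=\sigma_j(B)$ for the value just before the test, and let $y$ be the observation of the test round. We compute
$$ \tilde Y_j=\langle\theta_j,A^{-1/2}y\rangle-t_j. $$
If $\tilde Y_j>\kappa\sigma_j/2$ for some $j\in J$, we stop and answer ``outside''. Otherwise we remove from $J$ every $j$ with $\tilde Y_j<-\kappa\sigma_j/2$. If $J$ becomes empty, we stop and answer ``inside''.

\medskip
\emph{The answer is reliable.} Given the input and the past, $\tilde Y_j-Y_j(x)$ is a centered Gaussian with standard deviation $\kappa\sigma_j/(2z)$. Let $\mathcal A$ be the event that
$$ |\tilde Y_j-Y_j(x)|\leq\kappa\sigma_j/2 $$
for all $j$ and in all test rounds. By the choice of $z$, we have $\PP(\mathcal A)\geq1-\eps$ for every input. On $\mathcal A$, any answer that is given is correct.

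\medskip
\emph{The cost is small.} The number of rounds is $N=1+K(R+1)\leq D^C$. The first round costs at most $1/c_0$, by \eqref{eq:norms}. By \eqref{eq:cheap} and the rule for giving up, an ordinary round costs at most $Ca/\alpha\leq D^C$. A test round multiplies $\ell(B)$ by at most $1+2z/\kappa\leq a^C$, and there are at most $K$ of them. Since $\ell$ is subadditive, every round costs at most
$$ \lambda=a^{CK}\,N\,D^C\leq D^{C'}. $$
None of these bounds depends on $p$. We may therefore take $p=(kD)^C$, large enough for Lemma \ref{lem:smooth} and Corollary \ref{cor:gauss}. The corollary then applies as soon as $\log m\geq D^C$, with a larger constant $C$.

\medskip
\emph{An answer is given.} Suppose that the input has law $\tilde\mu$. Then $\pi$ is its conditional law, and $\int\|\nabla V\|^2d\pi$ is a nonnegative martingale. By Lemma \ref{lem:smooth} and Doob's inequality, we give up with probability at most $C\eps$. Let $\mathcal B$ be the event that $|Y_j(x)|\geq\eps/k$ for all $j$. Each $Y_j$ has density at most $1$, so $\PP(\mathcal B)\geq1-2\eps$.

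Consider one phase, and let $J$ be the set of undecided indices at its start. Let $F_r\subset J$ be the set of indices that are flat in the $r$-th ordinary round. It is determined before that round. Let $\mathcal E_r$ be the event that this round takes place, that $F_r$ is nonempty, and that the input satisfies \eqref{eq:event} for $F_r$ and the current $B$. By Lemma \ref{lem:few},
\begin{equation}\label{eq:Er}
\PP(\mathcal E_r)\ \lesssim\ \kappa\sqrt{\log(e/\beta)}\ \lesssim\ \frac\eps K.
\end{equation}

Suppose that $\mathcal A$ and $\mathcal B$ hold, and that the phase is completed without the answer ``outside''. Let $S\subset J$ be the set of indices that remain undecided. Then
\begin{equation}\label{eq:surv}
Y_j(x)\leq\kappa\sigma_j \quad (j\in J), \qquad |Y_j(x)|\leq\kappa\sigma_j \quad (j\in S).
\end{equation}
Since $B$ only increases, \eqref{eq:surv} remains true with $\sigma_j$ replaced by its value in any ordinary round of the phase.

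For $j\in S$, the event $\mathcal B$ gives $\sigma_j\geq\eps/k$, whereas $\sigma_j(B)^2=n\leq k$ after the first round. Each round in which $j$ is not flat multiplies $\sigma_j(B)^2$ by less than $1-\alpha$. Hence there are at most $\alpha^{-1}\log(k^3/\eps^2)\leq R/2$ such rounds, and
$$ \sum_{r=1}^R|F_r\cap S|\ \geq\ \frac R2\,|S|. $$
It follows that $|F_r\cap S|\geq|S|/4$ for at least $R/4$ values of $r$. If $|S|>\beta|J|$, then by \eqref{eq:surv} the event $\mathcal E_r$ holds for each of these values. By \eqref{eq:Er} and Markov's inequality, the probability that $R/4$ of the events $\mathcal E_r$ hold is at most $C\eps/K$.

Thus, outside an event of probability $C\eps$, every phase either gives an answer or multiplies $|J|$ by at most $\beta$. As $k\beta^K<1$, an answer is given.

\medskip
\emph{Conclusion.} By Lemma \ref{lem:smooth}, an answer is also given with probability at least $1-C\eps$ when the input has law $\mu$. Let $\nu\sim_m\mu$ with $\log m\geq D^C$. By reliability and Corollary \ref{cor:gauss},
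$$ \nu(L)\ \geq\ \PP_\nu(\text{``inside''})-\eps\ \geq\ \PP_\mu(\text{``inside''})-C\eps\ \geq\ \mu(L)-C'\eps. $$
The same argument applies to the complement of $L$. By Lemma \ref{lem:duality}, $S_m(\one_L,\mu)\lesssim\eps$. Dividing $\eps$ by a constant replaces $D$ by at most a fixed power of $D$, and Theorem \ref{thm:poly} follows.

\appendix

\section{Appendix: Duality}\label{app:duality}

We prove Lemma \ref{lem:duality}. If $P_-\leq f\leq P_+$ and $\nu\sim_m\mu$, then both $\int f\,d\mu$ and $\int f\,d\nu$ lie between $\int P_-\,d\mu$ and $\int P_+\,d\mu$. This gives the first inequality.

For the second, let $v(x)$ be the vector of all monomials of degrees $1$ to $m$, and let $\mathcal C$ be the convex hull of its values. For $w\in\mathcal C$, let $\Phi(w)$ be the supremum of $\int f\,d\nu$ over all finitely supported probabilities $\nu$ with $\int v\,d\nu=w$. The function $\Phi$ is concave and bounded, and $\Phi(v(x))\geq f(x)$.

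The point $w_0=\int v\,d\mu$ lies in the interior of $\mathcal C$. Otherwise a separating hyperplane would give a nonconstant nonnegative polynomial with integral zero, which is impossible since $\mu$ has a density. So $\Phi$ has an affine majorant that agrees with it at $w_0$. Composing this majorant with $v$ gives a polynomial $P_+\geq f$ with
$$ \int P_+\,d\mu=\Phi(w_0)\leq\int f\,d\mu+\delta_m. $$
The same argument for $-f$ gives $P_-$.

\section{Appendix: Smoothing}\label{app:smooth}

We prove Lemma \ref{lem:smooth}. Put $s=\eps n^{-3}$ and $\tilde X=X+sG$. The function $V$ is convex by Pr\'ekopa's theorem, and $\nabla^2V\preceq s^{-2}I$ holds for any convolution with this Gaussian. By \cite[Theorem 5.14]{LV}, the density $\rho$ of $\mu$ satisfies
$$ \sup\rho\leq e^{Cn^2}, \qquad \rho(v)\geq e^{-Cn^2}\sup\rho \quad\text{for } |v|\leq1/9. $$

\subsection{Total variation}

Let $0<t\leq1/2$ and $|v|\leq t/9$. By log-concavity,
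$$ \rho(x+v)\ \geq\ \rho\Big(\frac{x}{1-t}\Big)^{1-t}\rho\Big(\frac vt\Big)^t\ \geq\ e^{-Cn^2t}\rho\Big(\frac x{1-t}\Big). $$
This also holds with $v=0$, and the right-hand side has integral at least $1-C'n^2t$. Hence $\int|\rho(x+v)-\rho(x)|\,dx\lesssim n^2|v|$, an estimate which is trivial for $|v|>1/18$. Averaging over $v=sG$ gives the bound $Cn^{5/2}s\leq C\eps$.

\subsection{The gradient}

Fix $x$ and let $g=\nabla V(x)$. By convexity, $V(y)\geq\frac12V(y)+\frac12V(x)+\frac12\langle g,y-x\rangle$. Therefore
$$ \log\EE e^{\langle g,X\rangle/2}\ \leq\ \log\EE e^{\langle g,\tilde X\rangle/2}\ \leq\ \frac{\langle g,x\rangle-V(x)}2+\log\int e^{-V/2}. $$
Here $-V(x)\leq Cn^2$. By \eqref{eq:psi1} and Jensen's inequality, $\EE e^{c|\tilde X|/n}\lesssim1$. Cauchy--Schwarz then gives
$$ \int e^{-V/2}\ \lesssim\ \left(\int e^{-c|y|/n}\,dy\right)^{1/2}\ \leq\ e^{Cn^2}. $$
The logarithmic Laplace transform is convex and vanishes at $0$. It follows from the definition of $\Omega$ that
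$$ \|\nabla V(x)\|\ \lesssim\ 1+\frac{|\nabla V(x)|\,(1+|x|)+n^2}{p}. $$
Finally $\nabla V(\tilde X)=s^{-1}\EE[G\,|\,\tilde X]$, so $\EE|\nabla V(\tilde X)|^4\lesssim n^2/s^4$, while $\EE|\tilde X|^4\lesssim n^2$. For $p\geq n/s=n^4/\eps$ we conclude that $\EE\|\nabla V(\tilde X)\|^2\lesssim1$.

\end{document}
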